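\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\begin{document}

\title[Eigenfunctions with two stable nodal domains]
{Closed manifolds on which every eigenfunction has at most two
stable nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification.
Primary: 58J50. Secondary: 35P20, 35J10.}


\begin{abstract}
In every dimension $n\geq3$ we construct a closed real-analytic
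Riemannian manifold on which \emph{every} normalized eigenfunction of
frequency $\lambda$ is uniformly within $O(\lambda^{-1}\log^6\lambda)$
of a function with at most two nodal domains. Thus a question of
Hoffmann-Ostenhof has a negative answer for \emph{stable} nodal
domains. The question for the ordinary count is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

By Sturm's theorem, the $j$-th eigenfunction on an interval has $j$
nodal domains. In higher dimensions Courant's theorem keeps $j$ as an
upper bound, but Stern \cite{St} and Lewy \cite{Le} found eigenfunctions
of arbitrarily large eigenvalue with only two nodal domains.
Hoffmann-Ostenhof \cite{HO} asked whether the number of nodal domains is
at least unbounded along \emph{some} sequence of eigenfunctions. This is
known for surfaces with a reflection under arithmetic or dynamical
hypotheses, through the work of Ghosh, Reznikov and Sarnak \cite{GRS},
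Jung and Zelditch \cite{JZ16}, and Jang and Jung \cite{JJ}; see Zenz
\cite{Ze} for recent quantitative results. On the round sphere, Nazarov
and Sodin \cite{NS} showed that a random eigenfunction has as many nodal
domains as Courant's theorem allows, up to a constant factor.

The strongest evidence in the opposite direction is due to Jung and
Zelditch \cite{JZ20,JZ22}. For a generic Kaluza--Klein metric on a
nontrivial circle bundle, they proved that each eigenfunction which is
not invariant under the circle has exactly two nodal domains. Cianci,
Judge, Lin and Sutton \cite{CJLS} obtained such a result for torus
bundles. These theorems give no bound for the infinitely many invariant
eigenfunctions, which come from the base. The flat three-torus has an
eigenbasis whose nonconstant elements have two nodal domains
\cite{JZ20}, but it also has the eigenfunctions $\cos kx_1$. Our aim is
to control all eigenfunctions of one metric, with no exceptional
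sequence.

We do so for the nodal domains which survive a small perturbation. Let
$\nu(v)$ be the number of components of $\{v\neq0\}$, and define the
\emph{stable nodal count} of a real function $u$ on $M$ by
\[
\nu_\delta(u)=\min\big\{\,\nu(v)\ \big|\ v\in C^\infty(M),\
\sup|u-v|\leq\delta\,\big\}.
\]
For instance, $\nu_\delta(\cos kx_1)=2k$ on a torus for every
$\delta<1$. Stability under uniformly small perturbations is central to
the method of \cite{NS}. A related notion is the coarse nodal count of
\cite{BP}, which discards shallow nodal domains. The count $\nu_\delta$
also discards shallow walls between nodal domains. Our main result is the
following.

\begin{theorem}\label{t:main}
For every $n\geq3$ there are a closed connected $n$-manifold $M$, a
real-analytic metric $g$ on $M$ and a constant $C$ with the following
property. Every real solution of $-\Delta_gu=\lambda^2u$ with
$\lambda>0$ and $\|u\|_{L^2}=1$ satisfies
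\[
\nu_\delta(u)\leq2\qquad\text{for}\quad
\delta=C\,\frac{\log^6(2+\lambda)}{\lambda}.
\]
The metric $g$ can be chosen arbitrarily close, in the $C^\infty$
topology, to a flat metric.
\end{theorem}

For the flat metric in question there is a sequence of normalized
eigenfunctions with $\nu_\delta(u)\geq c\lambda$ for a fixed
$\delta>0$. So an arbitrarily small change of the metric makes the
stable count bounded over the whole spectrum. We know of no earlier
closed manifold with bounded stable count.

Theorem \ref{t:main} falls short of answering the question of \cite{HO}
as it was posed. The ordinary count $\nu$ is unbounded for our metric
(see the end of Section \ref{s:noninv}). The theorem shows that a
positive answer cannot in general come from nodal domains which persist
under perturbations of size $\lambda^{-1+\epsilon}$.

The manifold $M$ is a Seifert torus bundle over the quotient of the
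square torus by the rotation $J$ of order four. The invariant
eigenfunctions, which are the main difficulty, correspond to the
$J$-invariant eigenfunctions of a Schr\"odinger operator $-\Delta+V$,
where $V$ is determined by the volume of the fibers. The rotation
prevents such an eigenfunction from being a single plane wave. A generic
$V$ removes the arithmetic multiplicities, so that only two perpendicular
waves with slowly varying amplitudes remain. This leads to our second
result, in which $\Bb$ is the ball of trigonometric polynomials defined
in Section \ref{s:metric}.

\begin{theorem}\label{t:schr}
For almost every $V\in\Bb$ there is a constant $C$ with the following
property. Let $f$ be a real, $J$-invariant, $L^2$-normalized
eigenfunction of $-\Delta+V$ on $\R^2/2\pi\Z^2$ with sufficiently large
eigenvalue $E$. Then $\{f\geq0\}$ lies in a single path component of
$\{f>-CE^{-1/2}\log^6E\}$.
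\end{theorem}

Some ingredients of the proof come from earlier work. Connecting a nodal
set through a fiber on which the eigenfunction vanishes is the idea of
\cite{JZ20}. Wang \cite{Wa} proved that a generic trigonometric potential
on the square torus localizes each eigenfunction near finitely many
frequencies; see \cite{BLM} for the spectral asymptotics in all
dimensions. We need localization near a single $J$-orbit, for potentials
constrained by the symmetry, and we prove it directly. The use of
resultants and Cartan's estimate to separate eigenvalues follows
Goldstein and Schlag \cite{GS}.

Section \ref{s:metric} introduces the metric and reduces the stable count
to a connectivity property. The non-invariant eigenfunctions are treated
in Section \ref{s:noninv}. Sections \ref{s:sep} and \ref{s:fourier}
describe the Fourier series of the invariant ones, and Section
\ref{s:inv} completes the proofs of both theorems.

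\section{Warped metric and stable nodal count}\label{s:metric}

In this section we define $(M,g)$, separate variables, and give a
criterion for $\nu_\delta\leq2$.

Let $T=\R^2/2\pi\Z^2$ with the normalized Lebesgue measure, and let
$J(x_1,x_2)=(-x_2,x_1)$. Let $\Vv$ be the finite-dimensional space of
real $J$-invariant trigonometric polynomials
\[
V(x)=\sum_{\theta\in\Z^2,\ 0<|\theta|_\infty\leq50}
\hat V(\theta)e^{i\theta\cdot x},\qquad\text{with norm}\quad
\|V\|=\sum_\theta|\hat V(\theta)|\,e^{|\theta|}.
\]
We use the same norm on the complexification of $\Vv$, and put
$\Bb=\{V\in\Vv\,|\,\|V\|\leq1/100\}$. For $V\in\Bb$, let $E_0$ be the
lowest eigenvalue of $-\Delta+V$ and let $\psi>0$ be its normalized
eigenfunction. The function $\psi$ is real-analytic and $J$-invariant. It
is nonconstant if $V\neq0$, and it tends to $1$ in $C^\infty$ as
$V\to0$.

Put $m=n-2$. Fix a positive definite symmetric $m\times m$ matrix $P$ such
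that $1$ and the entries $P_{ij}$, $i\leq j$, are linearly independent
over $\mathbb Q$. Writing $P(k)=\sum P_{ij}k_ik_j$, we have for
$k,l\in\Z^m$
\begin{equation}\label{e:P}
P(k)-P(l)\in\Z\quad\Longrightarrow\quad l=\pm k.
\end{equation}
Let $h$ be the flat metric with matrix $P^{-1}$ on $Y=\R^m/2\pi\Z^m$. The
map
\[
\sigma(x,z)=(Jx,\ z_1+\tfrac\pi2,\ z_2,\ldots,z_m)
\]
generates a free action of $\Z/4\Z$ on $T\times Y$, and we define
\begin{equation}\label{e:metric}
M=(T\times Y)/\langle\sigma\rangle,\qquad g=|dx|^2+\psi(x)^{4/m}\,h.
\end{equation}
For $V=0$ this metric is flat, and its eigenfunctions $\cos(4jz_1)$ have
$\nu_\delta=2j$ for all $\delta<1$.

The volume element of $g$ is a constant multiple of $\psi^2\,dx\,dz$.
Since $\Delta\psi=(V-E_0)\psi$, we obtain
\begin{equation}\label{e:Hk}
-\Delta_g\big(\psi^{-1}f\,e^{ik\cdot z}\big)
=\psi^{-1}(H_kf)\,e^{ik\cdot z},\qquad
H_k=-\Delta+V-E_0+P(k)W,
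\end{equation}
where $f\in C^\infty(T)$, $k\in\Z^m$ and $W=\psi^{-4/m}$.

\begin{lemma}\label{l:disjoint}
For almost every $V\in\Bb$, the spectra of $H_k$ and $H_l$ are disjoint
whenever $l\neq\pm k$.
\end{lemma}

\begin{proof}
Replace $V$ by $tV$, $0\leq t\leq1$. The lowest eigenvalue is simple, so
$E_0$ and $W\in C(T)$ are analytic in $t$. By Rellich's theorem
\cite[Theorem VII.3.9]{Ka}, the eigenvalues of the analytic self-adjoint
family $H_k$ are given by countably many analytic functions on $[0,1]$.
At $t=0$ their values lie in $\Z+P(k)$. By \eqref{e:P}, a branch for $k$
and a branch for $l\neq\pm k$ differ at $t=0$, so they agree for only
finitely many $t$. Hence the exceptional set meets each ray from $0$ in a
countable set. It is a countable union of closed sets, since the ordered
eigenvalues are continuous in $V$. Therefore it has measure zero.
\end{proof}

For such $V$, expansion in a Fourier series over $Y$ shows that every real
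eigenfunction of $(M,g)$ with eigenvalue $\lambda^2$ has the form
\begin{equation}\label{e:form}
u=\psi^{-1}\re\big(f\,e^{ik\cdot z}\big),\qquad
H_kf=\lambda^2f,\qquad f\circ J=i^{-k_1}f,
\end{equation}
with $f$ real if $k=0$. The norms $\|u\|_{L^2(M)}$ and $\|f\|_{L^2(T)}$
are comparable, with constants depending only on $P$. We call $u$
\emph{invariant} if $k=0$.

\begin{definition}
A real function $u$ is \emph{$\delta$-connected} if $\{u\geq\delta\}$ lies
in one path component of $\{u>-\delta\}$, and the same is true for $-u$.
\end{definition}

This property is preserved when $\delta$ is increased. It passes from a
function on $T$ to its pull-back to $T\times Y$, and from a
$\sigma$-invariant function on $T\times Y$ to the induced function on
$M$. Moreover, if $\psi u$ is $\delta$-connected, then $u$ is
$(\delta/\min\psi)$-connected.

\begin{lemma}\label{l:tube}
Let $u$ be a smooth $\delta$-connected function on a closed connected
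manifold $M$ of dimension at least three. Then $\nu_{3\delta}(u)\leq2$.
\end{lemma}

\begin{proof}
Put $K_\pm=\{\pm u\geq\delta\}$. Consider the smooth functions $w$ which
have $0$ as a regular value and satisfy $\pm w>0$ on $K_\pm$. One of them
is $u-c$, for a regular value $c\in(-\delta,\delta)$ of $u$. Choose such a
$w$ with $\nu(w)$ minimal.

Suppose that $w$ has two positive nodal domains. Distinct positive domains
have disjoint closures. If one of the two does not meet $K_+$, we can make
$w$ negative near its closure, which lowers $\nu(w)$. So both meet $K_+$,
and by hypothesis they are joined by a path in $M\setminus K_-$. We may
take the path embedded and transversal to $\{w=0\}$. It contains an arc
which joins the boundaries of two different positive domains and whose
interior lies in one negative domain. Add a thin tubular neighborhood of
this arc, disjoint from $K_-$, to the positive set and round the corners.
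Two positive domains are merged. The negative domain remains connected,
because the arc has codimension at least two. A defining function of the
new positive set contradicts the minimality of $\nu(w)$.

The same argument applies to $-w$, so $\nu(w)\leq2$. Choose a smooth
function $\beta$ on $\R$ which vanishes on $[-\delta,\delta]$ and
satisfies $t\beta(t)\geq0$ and $|\beta(t)-t|\leq2\delta$. For small
$\epsilon>0$, the function $v=\beta\circ u+\epsilon w$ has the same sign
as $w$ at every point, and $\sup|v-u|\leq3\delta$.
\end{proof}

\section{Stable nodal count: Non-invariant part}\label{s:noninv}

Here we fix $V\in\Bb\setminus\{0\}$ and consider \eqref{e:form} with
$k\neq0$. We start with the following lemma.

\begin{lemma}\label{l:small}
For large $\lambda$ we have $\min_T|f|\leq C\lambda^{-1}\|f\|_{L^2}$,
where $C$ does not depend on $k$, $\lambda$ or $f$.
\end{lemma}

\begin{proof}
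We may assume that $f$ has no zero. Then $\alpha=\im(df/f)$ is a closed
$1$-form, and it is $J$-invariant by \eqref{e:form}. As $J$ fixes no
nonzero class in $H^1(T,\R)$, we have $\alpha=d\phi$ for a real function
$\phi$. The operator $H_k$ is real, so
$\operatorname{div}(|f|^2\nabla\phi)=\im(\bar f\Delta f)=0$. Multiplying
by $\phi$ and integrating, we see that $\phi$ is constant. After
multiplication by a constant, $f$ is therefore positive, and $\lambda^2$
is the lowest eigenvalue of $H_k$.

Since $W$ is nonconstant, we can fix numbers $\min W<w_1<w_2<\max W$. Put
$s=P(k)$. A fixed test function supported in $\{W<w_1\}$ gives
$\lambda^2\leq sw_1+C$. For a fixed real smooth $\chi\neq0$ supported in
$\{W>w_2\}$, integration by parts gives
\[
\int|\nabla\chi|^2f^2=\big\langle(H_k-\lambda^2)\chi f,\chi f\big\rangle
\geq\big(s(w_2-w_1)-C\big)\|\chi f\|_{L^2}^2 .
\]
Since $s\geq(\lambda^2-C)/w_1$, we obtain
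$\|\chi f\|_{L^2}\leq C\lambda^{-1}\|f\|_{L^2}$ for large $\lambda$.
Finally, $\min f\leq\|\chi f\|_{L^2}/\|\chi\|_{L^2}$.
\end{proof}

\begin{proposition}\label{p:noninv}
If $k\neq0$, then $U=\re(fe^{ik\cdot z})$ is $\delta$-connected on
$T\times Y$ for every $\delta>\min|f|$.
\end{proposition}

\begin{proof}
Choose $x_0$ with $|f(x_0)|<\delta$. The connected set $\{x_0\}\times Y$
lies in $\{U>-\delta\}$. Let $U(x,z)\geq\delta$, so that $f(x)\neq0$, and
let $x(t)$, $0\leq t\leq1$, be a path from $x$ to $x_0$. There is a path
$c(t)$ in $\mathbb C\setminus\{0\}$ with $c(0)=f(x)$ and
$|c(t)-f(x(t))|<\delta$. Using a continuous branch of the argument, put
\[
z(t)=z-\big(\arg c(t)-\arg c(0)\big)\frac{k}{|k|^2}.
\]
Then $c(t)e^{ik\cdot z(t)}$ has constant argument, so its real part stays
positive. Hence $U(x(t),z(t))>-\delta$ for all $t$, and this path ends in
$\{x_0\}\times Y$. The same argument applies to $-U$.
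\end{proof}

The functions \eqref{e:form} with $k=(4j,0,\ldots,0)$ and $f$ the positive
ground state of $H_k$ have $2j$ nodal domains. This is why Theorem
\ref{t:main} cannot hold with $\delta=0$ for the metric \eqref{e:metric}.

\section{Clusters and separation of eigenvalues}\label{s:sep}

In this section we show that a generic $V\in\Bb$ separates the eigenvalues
attached to distant lattice points on a circle, unless these points are
related by $J$. Throughout, $N$ is a sufficiently large integer, all
constants are absolute, and
\[
S_N=\{\xi\in\Z^2\,|\,|\xi|^2=N\},\qquad R=(\log N)^3.
\]
We have $|S_N|\leq6\sqrt N$. A triangle with vertices in $S_N$ has area at
least $1/2$ and circumradius $\sqrt N$, so the product of its sides is at
least $2\sqrt N$. Thus three points of $S_N$ have diameter at least
$N^{1/6}>8R$, as observed by Jarn\'\i k \cite{Ja}. It follows that
$|\xi-\xi'|\leq4R$ is an equivalence relation on $S_N$. We call its classes
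\emph{clusters}. Each cluster has one or two points, distinct clusters are
more than $4R$ apart, and $J$ permutes the clusters. Two clusters
$\Cc,\Cc'$ are \emph{congruent} if $\Cc'=J^j\Cc$ for some $j$.

For a cluster $\Cc$, put
$\Lambda_\Cc=\{\eta\in\Z^2\,|\,\dist(\eta,\Cc)\leq2R\}$ and consider the
matrix
\[
H_\Cc(V)=\big(\,|\eta|^2\delta_{\eta\eta'}+\hat V(\eta-\eta')\,
\big)_{\eta,\eta'\in\Lambda_\Cc}.
\]
Note that $\Lambda_\Cc\cap S_N=\Cc$. If $V$ is complex and $\|V\|<1/4$, then
$H_\Cc(V)-H_\Cc(0)$ has operator norm less than $1/4$. Hence $H_\Cc(V)$ has
exactly $|\Cc|$ eigenvalues within $1/4$ of $N$, counted with algebraic
multiplicity, and the others are at distance more than $3/4$ from $N$. We
call the former \emph{central}. Define
\[
\Res_{\Cc,\Cc'}(V)=\prod(\mu-\mu'),
\]
where $\mu$ and $\mu'$ run over the central eigenvalues of $H_\Cc(V)$ and
$H_{\Cc'}(V)$. This product is symmetric in each group of eigenvalues, so
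it is holomorphic on $\{\|V\|<1/4\}$. It has at most four factors, each of
modulus less than $1$.

\begin{lemma}\label{l:test}
If $\Cc,\Cc'$ are not congruent, there is $V_0\in\Bb$ with
$|\Res_{\Cc,\Cc'}(V_0)|\geq N^{-60}$.
\end{lemma}

\begin{proof}
For $\zeta\in S_N$ and $\theta\in\R^2$, put
\[
q_\zeta(\theta)=|\theta|^2+2\zeta\cdot\theta,\qquad
D_\zeta(\theta)=\sum_{j=0}^3\frac1{N-|\zeta+J^j\theta|^2}
=-\sum_{j=0}^3\frac1{q_{J^j\zeta}(\theta)}.
\]
We first find $\theta\in\Z^2$ with $|\theta|_\infty\leq50$ such that
\begin{enumerate}
\item $q_{J^j\zeta}(\theta)\neq0$ for all $\zeta\in\Cc\cup\Cc'$ and all $j$;
\item if $\zeta_1\neq\zeta_2$ both lie in $\Cc$ or both in $\Cc'$, then
$|\zeta_1-\zeta_2|^2\notin\{2|\theta|^2,4|\theta|^2\}$;
\item $D_\zeta(\theta)\neq D_{\zeta'}(\theta)$ for all $\zeta\in\Cc$,
$\zeta'\in\Cc'$.
\end{enumerate}
In (3), the eight points $J^j\zeta,J^j\zeta'$ are distinct, so the
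corresponding polynomials $q$ vanish on eight distinct circles. Multiplying
$D_\zeta-D_{\zeta'}$ by their product gives a polynomial of degree at most
$14$. It is nonzero at any point which lies on exactly one of the circles.
Thus (1)--(3) hold outside the zero set of a nonzero polynomial of degree at
most $32+8+56=96$. Such a polynomial cannot vanish on all of
$\{-50,\ldots,50\}^2$, so $\theta$ exists. By (1) we have $\theta\neq0$.
The numbers $q_{J^j\zeta}(\theta)$ are integers of size $O(\sqrt N)$, so (3)
implies
\begin{equation}\label{e:D}
|D_\zeta(\theta)-D_{\zeta'}(\theta)|\geq cN^{-4}.
\end{equation}

Let $V_0=t\sum_{j=0}^3e^{iJ^j\theta\cdot x}$ with $t=N^{-5}$. Then
$V_0\in\Bb$. With respect to
$\Lambda_\Cc=\Cc\sqcup(\Lambda_\Cc\setminus\Cc)$, condition (1) gives
\[
H_\Cc(V_0)=\begin{pmatrix}N&tB^*\\ tB&L+tB'\end{pmatrix},
\]
where $B$ and $B'$ have norm at most $4$, and $L$ is diagonal with
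$\|(N-L)^{-1}\|\leq1$. Let $\mu$ be a central eigenvalue, so that
$|\mu-N|\leq4t$, and let $(a,b)$ be an eigenvector. Then
$b=t(\mu-L-tB')^{-1}Ba$. Hence $a\neq0$ and
\[
(\mu-N)a=t^2B^*(N-L)^{-1}Ba+O(t^3)|a|.
\]
The squared length of $J^i\theta-J^j\theta$ is $0$, $2|\theta|^2$ or
$4|\theta|^2$. By (2), the matrix $B^*(N-L)^{-1}B$ is therefore diagonal,
with entries $D_\zeta(\theta)$. It follows that
$\mu=N+t^2D_\zeta(\theta)+O(t^3)$ for some $\zeta\in\Cc$, and similarly for
$\Cc'$. By \eqref{e:D}, each factor of $\Res_{\Cc,\Cc'}(V_0)$ has modulus at
least $cN^{-14}-O(N^{-15})\geq N^{-15}$.
\end{proof}

To pass from one potential to almost all, we recall Cartan's estimate
\cite[Chapter I, Theorem 11]{Lev}. Let $\Phi$ be holomorphic on
$|s|\leq2er$, with $\Phi(0)=1$ and $|\Phi|\leq e^A$, and let
$0<\tau\leq1$. Then
\begin{equation}\label{e:cartan}
\log|\Phi(s)|\geq-\Big(2+\log\frac{3e}{2\tau}\Big)A
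\end{equation}
on $|s|\leq r$, outside a family of discs whose radii have sum at most
$4\tau r$.

\begin{proposition}\label{p:gap}
For almost every $V\in\Bb$ there is $N_0$ with the following property. If
$N\geq N_0$ and $\Cc,\Cc'\subset S_N$ are non-congruent clusters, then all
central eigenvalues $\mu$ of $H_\Cc(V)$ and $\mu'$ of $H_{\Cc'}(V)$ satisfy
\[
|\mu-\mu'|\geq\exp(-200\log^2N).
\]
\end{proposition}

\begin{proof}
Fix $\Cc,\Cc'$ and take $V_0$ from Lemma \ref{l:test}. For $V_1\in\Vv$ with
$\|V_1\|=1$, apply \eqref{e:cartan} to
\[
\Phi(s)=\Res_{\Cc,\Cc'}(V_0+sV_1)\big/\Res_{\Cc,\Cc'}(V_0)
\]
with $r=1/50$, $A=60\log N$ and $\tau=N^{-3}$. This is allowed because
$1/100+2e/50<1/4$. We find that
$|\Res_{\Cc,\Cc'}(V_0+sV_1)|\geq\exp(-200\log^2N)$ for all $s\in[0,1/50]$
outside a set of length at most $N^{-3}$. The ball of radius $1/50$ about
$V_0$ contains $\Bb$. Integrating in polar coordinates about $V_0$, we see
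that the inequality fails on a subset of $\Bb$ of measure $O(N^{-3})$.

For each $N$ there are $O(N)$ pairs of clusters. By the Borel--Cantelli
lemma, almost every $V$ satisfies the inequality for all large $N$ and all
non-congruent pairs. Each factor of the resultant has modulus less than
$1$, so each factor satisfies the same lower bound.
\end{proof}

\section{Fourier series of the invariant eigenfunctions}\label{s:fourier}

From now on $V$ is as in Proposition \ref{p:gap}. Let $f$ be real and
$J$-invariant, with $(-\Delta+V)f=Ef$ and $\|f\|_{L^2}=1$, where $E$ is
large. There is an integer $N$ with $S_N\neq\emptyset$ and
$|E-N|\leq1/100$. The Fourier coefficients satisfy $|\hat f|\leq1$ and
\begin{equation}\label{e:eq}
(E-|\eta|^2)\hat f(\eta)=\sum_\theta\hat V(\theta)\hat f(\eta-\theta).
\end{equation}

\begin{lemma}\label{l:decay}
Let $w:\Z^2\to(0,\infty)$ satisfy $w(\eta-\theta)\leq e^{|\theta|}w(\eta)$
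for all $\eta,\theta$. If $|\hat f|\leq w$ on $S_N$, then $|\hat f|\leq w$
on $\Z^2$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ the number $K=\sup|\hat f|/(w+\epsilon)$ is finite. On $S_N$
the ratio is at most $1$. Off $S_N$ we have $|E-|\eta|^2|\geq1/2$, so by
\eqref{e:eq} the ratio is at most $2\|V\|K\leq K/2$. Hence $K\leq1$, and we
let $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{p:waves}
There are $\xi\in S_N$ and a smooth function $A:T\to\mathbb C$ such that,
uniformly on $T$,
\begin{equation}\label{e:waves}
f(x)=\re\big(A(x)e^{i\xi\cdot x}\big)
+\re\big(A(J^{-1}x)e^{iJ\xi\cdot x}\big)+O(N^{-3/2}).
\end{equation}
With $\omega=\xi/|\xi|$, we have
\begin{equation}\label{e:amp}
|\nabla A|\leq CR,\qquad|\omega\cdot\nabla A|\leq CR^2N^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{l:decay}, $|\hat f(\eta)|\leq e^{-\dist(\eta,S_N)}$. Let $\Cc$
be a cluster, and let $\varphi$ be the restriction of $\hat f$ to
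$\Lambda_\Cc$. By \eqref{e:eq}, the entries of $(H_\Cc(V)-E)\varphi$ involve
only values of $\hat f$ at points whose distance from $\Cc$ is between $2R$
and $2R+100$. Such points are at distance at least $R$ from $S_N$. Therefore
\[
|(H_\Cc(V)-E)\varphi|\leq CRe^{-R}.
\]
Suppose that $|\hat f|\geq N^{-2}$ at some point of $\Cc$. Then the Hermitian
matrix $H_\Cc(V)$ has an eigenvalue within $CRN^2e^{-R}$ of $E$, and this
eigenvalue is central. Since $R=\log^3N$, Proposition \ref{p:gap} shows that
all clusters with this property are congruent.

Thus there is a cluster $\Cc$ such that $|\hat f|\leq N^{-2}$ on
$S_N\setminus\mathcal O$, where $\mathcal O=\bigcup_jJ^j\Cc$. A second
application of Lemma \ref{l:decay} gives
\begin{equation}\label{e:decay}
|\hat f(\eta)|\leq e^{-\dist(\eta,\mathcal O)}+N^{-2}e^{-\dist(\eta,S_N)}.
\end{equation}
Since $|\mathcal O|\leq8$, we get $\sum_\eta|\hat f(\eta)|\leq C$. Choose
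$\xi\in\Cc$ and put
\[
A(x)=2\sum_{|\kappa|\leq5R}\hat f(\xi+\kappa)e^{i\kappa\cdot x}.
\]
The four discs of radius $5R$ about the points $J^j\xi$ are disjoint, and
they cover the $R$-neighborhood of $\mathcal O$. By \eqref{e:decay}, the sum
of $|\hat f|$ outside them is $O(N^{-3/2})$. Now \eqref{e:waves} follows from
$\hat f(J\eta)=\hat f(\eta)$ and $\hat f(-\eta)=\overline{\hat f(\eta)}$.

The first estimate in \eqref{e:amp} follows from $\sum|\hat f|\leq C$. For
the second, \eqref{e:eq} at $\eta=\xi+\kappa$ gives
\[
2\sqrt N\,|\omega\cdot\kappa|\,|\hat f(\xi+\kappa)|
\leq(|\kappa|^2+1)|\hat f(\xi+\kappa)|
+\sum_\theta|\hat V(\theta)|\,|\hat f(\xi+\kappa-\theta)|.
\]
The sum of the right hand side over $|\kappa|\leq5R$ is $O(R^2)$.
\end{proof}

\section{Stable nodal count: Invariant part}\label{s:inv}

We now study the two waves in \eqref{e:waves}. Where one amplitude is
larger than the other, the nodal domains are parallel strips separated by
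deep walls. We show that each strip reaches a point where the amplitudes
nearly agree, and there the walls are shallow.

Lift everything to $\R^2$ and use the coordinates $y_1=\xi\cdot x$,
$y_2=J\xi\cdot x$, with standard basis $e_1,e_2$. Distances and gradients
refer to these coordinates unless $x$ is mentioned. Put $A_1=A$,
$A_2=A\circ J^{-1}$ and
\[
F(y)=\re\big(A_1(y)e^{iy_1}\big)+\re\big(A_2(y)e^{iy_2}\big).
\]
By Proposition \ref{p:waves}, we can choose $\varepsilon=CR^2N^{-1/2}$ such
that
\begin{equation}\label{e:eps}
|f-F|\leq\varepsilon,\qquad|\nabla A_j|\leq\varepsilon,\qquad
7\,|\omega\cdot\nabla_xA|\leq\varepsilon.
\end{equation}
We call a point \emph{balanced} if
$\big||A_1|-|A_2|\big|\leq4\varepsilon$ there.

\begin{lemma}\label{l:reach}
If $F(p)\geq-100\varepsilon$, then $p$ is joined to a balanced point by a
path on which $F\geq-110\varepsilon$.
\end{lemma}

\begin{proof}
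If $p$ is not balanced, we may assume by symmetry that $p$ lies in
$\Omega=\{|A_1|-|A_2|>4\varepsilon\}$. Every point of $\partial\Omega$ is
balanced. We describe a path from $p$ and stop it when it first meets
$\partial\Omega$.

On $\Omega$ we have $|\nabla\arg A_1|\leq1/4$. Hence the phase
$\Theta=y_1+\arg A_1$, which is defined modulo $2\pi$, satisfies
$\partial_1\Theta\geq3/4$ and $|\partial_2\Theta|\leq1/4$. Take
$\Theta(p)\in[-\pi,\pi]$ and move parallel to $e_1$, decreasing $|\Theta|$,
until $\Theta=0$. This segment has length less than $5$. Along it
$\cos\Theta$ does not decrease, and $|A_1|$ and $\re(A_2e^{iy_2})$ each
change by at most $5\varepsilon$. Since
$F=|A_1|\cos\Theta+\re(A_2e^{iy_2})$, we have $F\geq-110\varepsilon$ on the
segment.

Next follow the curve $\Theta=0$ in the direction of increasing $y_2$. On it
$F\geq|A_1|-|A_2|>0$. It is a graph over the $y_2$-axis with slope at most
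$1/3$, so it either reaches $\partial\Omega$ or continues in $\Omega$ over a
whole half-line.

We exclude the second case, measuring distances in the variable $x$. The
curve is still a graph of slope at most $1/3$ over the direction $J\omega$.
Let $x'$ be its point at height $5$ above its initial point. The function
$|A|$ is $2\pi\Z^2$-periodic, so it attains its minimum at a point $x^*$
with $|x^*-x'|<5$. The line $x^*+\R\omega$ meets the curve at a point $x''$
with $|x''-x^*|<5+5/3<7$. By \eqref{e:eps},
\[
|A_1(x'')|\leq\min|A|+\varepsilon\leq|A(J^{-1}x'')|+\varepsilon
=|A_2(x'')|+\varepsilon.
\]
This contradicts $x''\in\Omega$.
\end{proof}

Write $p\sim q$ if $p$ and $q$ are joined by a path on which
$F\geq-140\varepsilon$. For $b\in\R^2$, freeze the amplitudes at $b$:
\[
F_b(y)=|A_1(b)|\cos(y_1+\alpha_1)+|A_2(b)|\cos(y_2+\alpha_2),
\]
where $\alpha_j$ is an argument of $A_j(b)$, taken to be $0$ if $A_j(b)=0$.
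By \eqref{e:eps},
\begin{equation}\label{e:freeze}
|F(y)-F_b(y)|\leq2\varepsilon|y-b|,\qquad
|F(y+2\pi e_j)-F(y)|\leq4\pi\varepsilon.
\end{equation}
We call the points of $(-\alpha_1,-\alpha_2)+2\pi\Z^2$ the \emph{peaks} of
$F_b$. At each peak $F_b\geq0$. Every point is joined to a peak by a path of
length at most $2\pi$ along which $F_b$ does not decrease.

\begin{lemma}\label{l:translate}
If $F(p)\geq-100\varepsilon$, then $p\sim p+2\pi e_j$ for $j=1,2$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the path of Lemma \ref{l:reach} from $p$ to a balanced point
$b$. By \eqref{e:freeze}, $F\geq-123\varepsilon$ on $\gamma+2\pi e_j$. So it
suffices to prove that $b\sim b+2\pi e_j$. Go from $b$ to a peak $q$ of $F_b$
as above, then straight to $q+2\pi e_j$, and then to $b+2\pi e_j$ along the
reversed translate of the first piece. On the first and last pieces,
$F_b\geq F(b)\geq-110\varepsilon$. On the middle piece,
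$F_b\geq-4\varepsilon$, since $b$ is balanced. The whole path stays within
$4\pi$ of $b$, so $F\geq-136\varepsilon$ on it by \eqref{e:freeze}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:schr}]
Fix $b\in\R^2$, and consider the peaks of $F_b$ in the square
$b+[-30,30]^2$. By \eqref{e:freeze}, $F\geq-100\varepsilon$ at each of them.
By Lemma \ref{l:translate}, they all belong to one $\sim$-class, which we
denote by $c(b)$. We claim that
\begin{equation}\label{e:class}
|p-b|\leq10\quad\text{and}\quad F(p)\geq-20\varepsilon
\qquad\Longrightarrow\qquad p\in c(b).
\end{equation}
Indeed, $F_b(p)\geq-40\varepsilon$. The path from $p$ to a peak of $F_b$
stays within $17$ of $b$, so $F\geq-74\varepsilon$ on it. This proves
\eqref{e:class}.

Let $|b-b'|\leq1$, and let $p$ be a peak of $F_b$ nearest to $b$. Then
$|p-b|<5$ and $F(p)\geq-10\varepsilon$. By \eqref{e:class}, $p$ belongs to
both $c(b)$ and $c(b')$. Hence $c(b)$ does not depend on $b$. Taking $b=p$
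in \eqref{e:class}, we conclude that all points of $\{F\geq-20\varepsilon\}$
are equivalent. By \eqref{e:eps}, any two points of $\{f\geq0\}$ are
therefore joined by a path on which $f\geq-141\varepsilon$. Since
$\varepsilon=O(E^{-1/2}\log^6E)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $V\in\Bb\setminus\{0\}$ satisfying Lemma \ref{l:disjoint} and Theorem
\ref{t:schr}, and define $(M,g)$ by \eqref{e:metric}. Almost every $V$
qualifies, so $g$ can be taken arbitrarily close to the flat metric.

Write a normalized eigenfunction $u$ with large $\lambda$ in the form
\eqref{e:form}. If $k\neq0$, then $u$ is $C\lambda^{-1}$-connected by Lemma
\ref{l:small} and Proposition \ref{p:noninv}. If $k=0$, we apply Theorem
\ref{t:schr} to $\pm f/\|f\|_{L^2}$ with $E=\lambda^2+E_0$, and find that $u$
is $C\lambda^{-1}\log^6\lambda$-connected. In both cases Lemma \ref{l:tube}
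gives the assertion. For the finitely many remaining eigenvalues, we enlarge
$C$ so that $\delta>\sup|u|$, and take for $v$ a small constant.
\end{proof}

\end{document}
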